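\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Rochev's linear independence measure for values of $q$-hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $q_1,q_2$ be coprime integers with $|q_1|>|q_2|\ge1$, and write
\[
q=\frac{q_1}{q_2},\qquad \gamma=\frac{\log|q_2|}{\log|q_1|}.
\]
A polynomial $P(z)=p_0+p_1z+\dots+p_dz^d\in\QQ[z]$ of degree $d\ge1$ with no zero among $q,q^2,q^3,\dots$ determines an entire function
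\[
f(z)=\sum_{n=0}^\infty\frac{z^n}{\Pi_n},\qquad \Pi_n=\prod_{k=1}^nP(q^k).
\]

Our purpose is to give a short proof of the following result of Rochev~\cite{Rochev-main}.

\begin{theorem}\label{th}
Take positive integers $s_1,\dots,s_m$ with sum $S$, and non-zero rational numbers $\alpha_1,\dots,\alpha_m$ satisfying
\begin{equation}\label{eq-hyp}
\alpha_i/\alpha_j\notin q^{\ZZ}\quad(i\ne j),\qquad
\alpha_j\ne P(0)q^l\quad(1\le j\le m,\ l=1,2,\dots).
\end{equation}
Define
\[
M=\begin{cases}
dS+1/2+\sqrt{d^2S^2+1/4}&\text{if $P$ is a monomial,}\\
dS+1+\sqrt{dS(dS+1)}&\text{if it is not.}
\end{cases}
\]
If $M\gamma<1$, then every non-zero vector $\vec A=(A_0,A_{j,k,\sigma})\in\ZZ^{1+dS}$ satisfies
\[
\Biggl|A_0+\sum_{j=1}^m\sum_{k=0}^{d-1}\sum_{\sigma=0}^{s_j-1}A_{j,k,\sigma}f^{(\sigma)}(\alpha_jq^k)\Biggr|
\ge H^{-\mu-C_0/\sqrt{\log H}},\qquad \mu=\frac{M-1}{1-M\gamma}.
\]
Here $H=\max\{2,\max|A_{j,k,\sigma}|\}$, and $C_0>0$ depends only on $q,P,m,\alpha_j,s_j$. In particular, $1$ and the $dS$ values $f^{(\sigma)}(\alpha_jq^k)$ are linearly independent over~$\QQ$.
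\end{theorem}

Earlier, Katsurada~\cite{Katsurada} had treated polynomials $P$ that split over $\QQ$ and vanish at~$0$, with a larger $M$ in the non-monomial case. For integral $q$ and under a slightly stronger hypothesis on the $\alpha_j$, the linear independence itself goes back to Amou and V\"a\"an\"anen~\cite{AV}. The only proof of the full theorem that we know of is the one in~\cite{Rochev-main}, which develops the method of~\cite{Rochev-Izv}.

That proof has two main parts. The auxiliary linear forms are shown to be small by an inductive estimate for products of difference operators. They are shown to be non-zero in two stages: their vanishing would make a certain generating function rational, and rationality is then excluded by following poles through a $q$-difference equation. We keep Rochev's forms, his count of denominators and his choice of parameters, and replace both main parts. Smallness is read off from an exact formula for the remainder, identity~\eqref{eq-remainder}, by summing a geometric series. Non-vanishing comes from a single B\'ezout identity (Lemma~\ref{lem-nonzero}), because \eqref{eq-hyp} makes two explicit polynomials coprime. Apart from elementary algebra of polynomials, we use only Cauchy's inequalities.

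Several ingredients have precedents. For the Tschakaloff series, Zudilin~\cite{Zudilin}, following an idea of Gutnik and Nesterenko, wrote the remainder as a series whose first terms vanish. Formula~\eqref{eq-remainder} does this for arbitrary~$P$. Rochev observed in~\cite[Remark~1]{Rochev-later} that an asymptotic expansion of the tails of $f$ gives a bound for each fixed value of the parameter $l$ below. The theorem needs uniformity in~$l$, which our convergent expansion supplies. Describing Pad\'e approximations through the kernel of a linear functional on polynomials is a familiar device; see Kawashima~\cite{Kawashima} for the case of differential equations.

\section{Auxiliary linear forms and their remainders}

We fix $\vec A\ne\vec0$ once and for all. The positive constants $c_1,c_2,c_3$, and those implied by $O(\cdot)$, may depend on $q,P,m,\alpha_j,s_j$ and on nothing else. Set $\eps=1$ if $P$ is a monomial and $\eps=0$ if it is not.

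For an entire function $\phi$ put
\[
U(\phi)=\sum_{j=1}^m\sum_{k=0}^{d-1}\sum_{\sigma=0}^{s_j-1}A_{j,k,\sigma}\,\phi^{(\sigma)}(\alpha_jq^k),
\]
so that the number to be estimated is $L=A_0+U(f)$. We call the points $\alpha_jq^k$ ($1\le j\le m$, $0\le k<d$) the \emph{nodes}. They are non-zero and, by~\eqref{eq-hyp}, distinct. Let $R$ exceed the largest modulus of a node by~$1$, and write $\|\phi\|=\max_{|z|\le R}|\phi(z)|$. Cauchy's inequalities give
\begin{equation}\label{eq-U}
|U(\phi)|\le c_1H\|\phi\|.
\end{equation}

Truncating the series for $f$, we define a linear functional $V\colon\QQ[z]\to\QQ$ by
\begin{equation}\label{eq-V}
V(z^n)=\Pi_n\Biggl(A_0+\sum_{i=0}^n\frac{U(z^i)}{\Pi_i}\Biggr)=\Pi_nL-U(T_n),
\qquad T_n(z)=\Pi_n\sum_{i>n}\frac{z^i}{\Pi_i}.
\end{equation}
Then $V(1)\in\ZZ$ and
\begin{equation}\label{eq-rec}
V(z^{n+1})=P(q^{n+1})V(z^n)+U(z^{n+1})\qquad(n\ge0).
\end{equation}

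Let $D\ge1$ be a common denominator of the nodes and the coefficients of~$P$. Put
\[
a(z)=\prod_{j=1}^m(Dz-D\alpha_j)^{s_j}\in\ZZ[z],\qquad
B(z)=\prod_{k=1-d}^{0}a(q^kz),\qquad
G_l(z)=\prod_{k=1}^{l}a(q^kz).
\]
These polynomials have degrees $S$, $dS$ and $Sl$, with $G_0=1$. Since $B$ has a zero of order $s_j$ at each node $\alpha_jq^k$,
\begin{equation}\label{eq-B}
\text{$U$ vanishes on all multiples of $B$.}
\end{equation}
Our auxiliary linear forms in $\vec A$ are the numbers $V(z^NG_l)$, where $l,N\ge0$ are integers. Up to a non-zero factor, they are the forms $v_{l,N+Sl}(\vec A)$ of~\cite{Rochev-main}.

Fix $K\ge1$ such that $|P(x)|\ge2R$ for all complex $x$ with $|x|\ge K$.

\begin{lemma}\label{lem-tail}
There are polynomials $b_r(z)$, $r\ge d$, with $\|b_r\|\le K^r|q|^{-\eps r^2/(2d)}$, such that for every $n$ with $|q|^n\ge2K$ we have, uniformly in $|z|\le R$,
\[
T_n(z)=\sum_{r\ge d}b_r(z)\,(q^{-r}z)^n.
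\]
\end{lemma}

\begin{proof}
We have $T_n(z)=z^n\Phi(z,q^{-n})$, where
\[
\Phi(z,y)=\sum_{i\ge1}\frac{z^i}{P(q/y)P(q^2/y)\cdots P(q^i/y)}.
\]
Let $|z|\le R$. The $i$th term is a rational function of $y$ that vanishes to order at least $di$ at $y=0$ and has modulus at most $2^{-i}$ for $|y|\le1/K$. Hence $\Phi$ is holomorphic in $|y|<1/K$ and bounded there by~$1$, and its Taylor series has the form $\sum_{r\ge d}b_r(z)y^r$ with polynomial coefficients. By Cauchy's inequalities $\|b_r\|\le K^r$, which also gives the uniform convergence at $y=q^{-n}$.

If $P(z)=p_dz^d$, the only non-zero coefficients are $b_{di}(z)=(z/p_d)^iq^{-di(i+1)/2}$. The bound with $\eps=1$ follows, since $R/|p_d|\le K^d$.
\end{proof}

\begin{lemma}\label{lem-small}
Let $l\ge0$ and $|q|^N\ge2K$, and write $g(z)=z^NG_l(z)=\sum_ig_iz^i$. Then
\[
\Bigl|L\sum_ig_i\Pi_i-V(g)\Bigr|\le H|q|^{-lN-\eps l^2/(2d)+O(N+l)}.
\]
\end{lemma}

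\begin{proof}
Only exponents $i\ge N$ occur in $g$, so Lemma~\ref{lem-tail} applies to each of the corresponding tails~$T_i$. By~\eqref{eq-U} we may apply $U$ term by term, and \eqref{eq-V} gives
\begin{equation}\label{eq-remainder}
L\sum_ig_i\Pi_i-V(g)=\sum_ig_iU(T_i)=\sum_{r\ge d}U\bigl(b_r(z)\,g(q^{-r}z)\bigr).
\end{equation}
Here
\[
g(q^{-r}z)=q^{-rN}z^N\prod_{k=1-r}^{l-r}a(q^kz).
\]
If $d\le r\le l$, the product is divisible by $B$, so the $r$th term of~\eqref{eq-remainder} is zero. If $r>l$, every $k$ in the product is negative, so each factor has norm at most~$\|a\|$. The modulus of~\eqref{eq-remainder} is therefore at most
\[
c_1HR^N\|a\|^l\,|q|^{-\eps l^2/(2d)}\sum_{r>l}\bigl(K|q|^{-N}\bigr)^r.
\]
As $K|q|^{-N}\le1/2$, the last sum does not exceed $K^l|q|^{-lN}$.
\end{proof}

\section{Non-vanishing by descent}

\begin{lemma}\label{lem-nonzero}
For all $l,N\ge0$, at least one of the numbers $V(z^{N+i}G_l)$, $0\le i\le dS$, is non-zero.
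\end{lemma}

\begin{proof}
Fix $N$ and let
\[
W_l=\{z^NG_lh:\ h\in\QQ[z],\ \deg h\le dS\}
\]
be the space of multiples of $z^NG_l$ of degree at most $N+(l+d)S$. We must show that $V$ does not vanish identically on~$W_l$. By linearity, \eqref{eq-rec} says that
\begin{equation}\label{eq-rel}
V\bigl((z-p_0)g(z)\bigr)=\sum_{\nu=1}^dp_\nu q^\nu\,V\bigl(g(q^\nu z)\bigr)+U\bigl(zg(z)\bigr)\qquad(g\in\QQ[z]).
\end{equation}

Suppose that $l\ge1$ and that $V$ vanishes on~$W_l$. We claim that it vanishes on~$W_{l-1}$. By~\eqref{eq-hyp}, none of the zeros $\alpha_jq^{-l}$ of $a(q^lz)$ is a node or equals~$p_0$. So $a(q^lz)$ and $(z-p_0)B(z)$ are coprime, of degrees $S$ and $dS+1$. Any $h\in\QQ[z]$ with $\deg h\le dS$ can therefore be written in $\QQ[z]$ as
\[
h=h_1\,a(q^lz)+h_2\,(z-p_0)B,\qquad \deg h_1\le dS,\quad\deg h_2<S.
\]
Multiplication by $z^NG_{l-1}$ gives
\[
z^NG_{l-1}h=z^NG_lh_1+(z-p_0)g,\qquad\text{where}\quad g(z)=z^Nh_2(z)\prod_{k=1-d}^{l-1}a(q^kz).
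\]
The first summand lies in~$W_l$. So does $g(q^\nu z)$ for $1\le\nu\le d$: its degree is less than $N+(l+d)S$, and the shifted range $1-d+\nu\le k\le l-1+\nu$ contains $1,\dots,l$. Moreover $U(zg)=0$ by~\eqref{eq-B}. Thus \eqref{eq-rel} shows that $V$ vanishes on the second summand too, and the claim follows.

It remains to exclude that $V$ vanishes on~$W_0$. In that case \eqref{eq-rec} gives $U(z^{N+1}h)=0$ whenever $\deg h<dS$. Since $B(0)\ne0$, every polynomial is congruent modulo $B$ to such a $z^{N+1}h$, so $U$ vanishes on all polynomials. Hermite interpolation at the distinct nodes shows that every $A_{j,k,\sigma}$ is zero. Then $\Pi_NA_0=V(z^N)=0$, contrary to $\vec A\ne\vec0$.
\end{proof}

\section{Main inequality}

We now compare the size of a non-zero number $V(z^NG_l)$ with its denominator.

\begin{proposition}\label{prop}
Let $l\ge0$ and $|q|^N\ge2K$, and put
\[
n=N+Sl,\qquad E=\frac{dn^2+Sl^2}2,\qquad F=lN+\frac{\eps l^2}{2d}.
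\]
Then
\[
|L|\,|q_1|^{E}+H|q_1|^{\gamma E-(1-\gamma)F}\ge e^{-c_2n}.
\]
\end{proposition}

\begin{proof}
Note that $n\ge1$. Increasing $N$ by at most $dS$ changes $n$ by $O(1)$ and $E,F$ by $O(n)$, which affects only~$c_2$. By Lemma~\ref{lem-nonzero} we may thus assume that $V(g)\ne0$, where $g=z^NG_l=\sum_{i\le n}g_iz^i$.

The numbers $D^iU(z^i)$ and $Dq_2^{di}P(q^i)$ are integers, so $D^iq_2^{di(i+1)/2}V(z^i)\in\ZZ$ by~\eqref{eq-rec} and induction on~$i$. Also $q_2^{Sl(l+1)/2}g\in\ZZ[z]$. Hence $D^nq_2^{dn(n+1)/2+Sl(l+1)/2}V(g)$ is a non-zero integer, and
\[
|q_2|^E\,|V(g)|\ge e^{-O(n)}.
\]

The sum of the moduli of the coefficients of $a(q^kz)$ is $O(|q|^{Sk})$, and $P(q^k)=O(|q|^{dk})$. Multiplying over $k$, we get $\sum_i|g_i|\le|q|^{Sl^2/2+O(l)}$ and $|\Pi_i|\le|q|^{dn^2/2+O(n)}$ for $i\le n$. Lemma~\ref{lem-small} now yields
\[
|V(g)|\le e^{O(n)}\bigl(|L|\,|q|^E+H|q|^{-F}\bigr).
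\]
The two bounds for $V(g)$ give the assertion, because $|q_2|=|q_1|^\gamma$ and $|q|=|q_1|^{1-\gamma}$.
\end{proof}

\section{Proof of Theorem~\ref{th}}

In both cases of the definition of $M$, the number $\rho=M-1$ equals
\[
dS-\eps/2+\sqrt{(dS-\eps/2)^2+dS}.
\]
Consequently
\[
\rho>dS,\qquad \rho^2+dS=\rho\,(2\rho-2dS+\eps).
\]
Let $N_0$ be the least integer with $|q|^{N_0}\ge2K$. For $l\ge1$ we apply Proposition~\ref{prop} with $N=N_0+\lceil(\rho/d-S)l\rceil$. Then $n=\rho l/d+O(1)$ and, with $\kappa=(2\rho-2dS+\eps)/(2d)>0$,
\[
F=\kappa l^2+O(l),\qquad E=\frac{\rho^2+dS}{2d}\,l^2+O(l)=(M-1)\kappa l^2+O(l).
\]
In particular $\gamma E-(1-\gamma)F=-(1-M\gamma)\kappa l^2+O(l)$. The number $\lambda=(1-M\gamma)\kappa\log|q_1|$ is positive by hypothesis, and the proposition becomes
\[
|L|\,e^{\mu\lambda l^2+c_3l}+He^{-\lambda l^2+c_3l}\ge1\qquad(l\ge1).
\]

Choose
\[
l=\Bigl\lceil\sqrt{\lambda^{-1}\log(2H)}+c_3/\lambda\Bigr\rceil.
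\]
Then $\lambda l^2-c_3l=\lambda l(l-c_3/\lambda)\ge\log(2H)$, so the second term on the left is at most~$1/2$. Since $H\ge2$, we have $l=O(\sqrt{\log H})$ and $\lambda l^2=\log H+O(\sqrt{\log H})$. Therefore
\[
|L|\ge\tfrac12\,e^{-\mu\lambda l^2-c_3l}\ge H^{-\mu}e^{-C_0\sqrt{\log H}}=H^{-\mu-C_0/\sqrt{\log H}},
\]
as required.\qed

\end{document}
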